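# The local Szegő condition passes from the rays of a tree to the tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov proved that a potential satisfying a weighted $\ell^2$ condition preserves the absolutely continuous (a.c.) spectrum on the Bethe lattice. We replace the decay condition by a general principle. If, for a set of rays of positive probability, the one-dimensional operator along the ray satisfies the Szegő condition near an energy $E$, then so does the operator on the tree. No decay, boundedness or symmetry of the potential is assumed, and the tree need not be regular. The proof uses a characterization of the local Szegő condition for Jacobi matrices. We also prove weighted Szegő bounds of every odd order up to the band edges, with the sharp exponent.

## 1. Results

### Previous results

Let $T_K$ be the rooted tree in which every vertex has $K\ge2$ children. Let $H$ be its adjacency operator plus a real potential $V$. Write $\mu$ for the spectral measure at the root and $\mu'$ for the density of its a.c. part. Let $\xi=(\xi_0,\xi_1,\dots)$ be a uniformly random ray from the root, and put $b_n=V(\xi_n)$. For $K=2$ and bounded $V$, the following is known.

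* Denisov [D1] proved $\sigma_{ac}(H)=[-2\sqrt2,2\sqrt2]$ when $V\to0$ and $\mathbb E\sum b_n^2=\sum_n2^{-n}\sum_{|v|=n}V(v)^2<\infty$.
* Denisov and Kiselev [DK] (see also [D3]) proved $\int\sqrt{8-x^2}\,\log\mu'\,dx>-\infty$ when $b\in\ell^2$ with positive probability.
* Kupin [Ku] gave higher-order sum inequalities for potentials with $\mathbb E\sum(b_{n+1}-b_n)^2<\infty$ and either $\mathbb E\sum b_n^4<\infty$ or $\mathbb E\sum b_n^6<\infty$. He conjectured an extension to all orders.

To my knowledge these are the best results for deterministic, non-radial, slowly decaying potentials. Each carries one particular one-dimensional sum rule over to the tree.

### Setting

Let $T$ be a locally finite tree with root $o$, in which every vertex has a child. Write $\hat v$ for the parent of $v$. Fix edge weights $t(v)>0$, an **arbitrary** potential $V:T\to\mathbb R$, and transition probabilities $\rho(v)>0$ with $\sum_{\hat v=u}\rho(v)=1$ for every $u$. Our standing assumption is that
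$$a(v):=t(v)/\sqrt{\rho(v)}\quad\text{is bounded.}$$
Put
$$(Hf)(u)=V(u)f(u)+t(u)f(\hat u)+\sum_{\hat v=u}t(v)f(v),$$
omitting the second term at the root. The off-diagonal part is bounded. So $H$ is self-adjoint on the domain of $V$, and finitely supported functions form a core. Let $\mu$ be the spectral measure of $\delta_o$.

The numbers $\rho(v)$ define a probability measure $\mathbb P$ on rays. For a ray $\xi$, let $J_\xi$ be the half-line Jacobi matrix with diagonal entries $b_n=V(\xi_n)$, $n\ge0$, and entries $a_n=a(\xi_n)$ between sites $n-1$ and $n$. Let $\mu_\xi$ be its spectral measure at site $0$. On $T_K$ we take $t=1$ and $\rho=1/K$, so $a_n=\sqrt K$.

For a measure $\nu$, define the open set
$$\operatorname{Sz}(\nu)=\{E\in\mathbb R:\ \log\nu'\text{ is integrable in a neighbourhood of }E\}.$$

### New results

**Theorem 1.** *If the set of rays with $E\in\operatorname{Sz}(\mu_\xi)$ has positive outer probability, then $E\in\operatorname{Sz}(\mu)$. If also $\mathbb P$ has no atoms, then the a.c. spectrum of $H$ has infinite multiplicity almost everywhere near $E$.*

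**Theorem 2.** *Let $J$ be a bounded Jacobi matrix with $\inf a_n>0$ and spectral measure $\nu$. Then $E\in\operatorname{Sz}(\nu)$ if and only if there are a complex disc $D$ centred at $E$, constants $B,n_0$, and analytic functions $\Phi_n$ on $D$, $n\ge n_0$, such that*
$$|\Phi_n|\le B,\qquad \operatorname{Im}\Phi_n\ge 1/B,\qquad \sum_{n\ge n_0}\sup_D|e_n|^2<\infty, \tag{1}$$
*where $e_n(z):=a_n^2+\Phi_n(z)\,(z-b_n+\Phi_{n+1}(z))$.*

**Corollary 3.** *Consider $T_K$ or the $(K+1)$-regular tree, with any real potential. Both conclusions of Theorem 1 hold if, with positive probability, $(b_n)$ differs by an $\ell^2$ sequence from a real sequence $(c_n)$ satisfying one of the following conditions. In (a) and (c), $E=2\sqrt K\cos\theta$ with $0<\theta<\pi$.*

*(a) $c_n\to0$, and $\sum|c_{n+q}-c_n|^2<\infty$ for some $q\geq 1$ with $q\theta\notin\pi\mathbb Z$.*

*(b) $\sum|c_{n+1}-c_n|^2<\infty$ and $\limsup|E-c_n|<2\sqrt K$.*

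*(c) $c\in\ell^4$, and the distribution $\sum c_ne^{int}$ is square integrable near $t=2\theta$.*

In particular, $[-2\sqrt K,2\sqrt K]\subset\sigma_{ac}(H)$ whenever $b_n\to0$ and $\sum|b_{n+q}-b_n|^2<\infty$ with positive probability. This contains the a.c. spectrum statements of [D1], [DK] and [Ku], and it requires no rate of decay.

For example, on $T_2$ let $\lambda(v)\in[1,2)$ be the number whose binary digits record the path to $v$. The potential
$$V(v)=\frac{\sin(\lambda(v)|v|^{1/3})}{\log\log(|v|+10)}$$
has increments $O(n^{-2/3})$ along each ray, so it is covered. It lies in no $\ell^s$, $s<\infty$, along any ray.

Theorem 1 is local in energy. The next result reaches the band edges.

**Theorem 4.** *On $T_K$, let $V$ be bounded and let $k\ge1$ be odd. If $\sum_n(|b_n|^{k+1}+|b_{n+1}-b_n|^2)<\infty$ with positive probability, then*
$$\int_{-2\sqrt K}^{2\sqrt K}(4K-x^2)^{k-1/2}\log\mu'(x)\,dx>-\infty .$$
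*The exponent $k+1$ cannot be increased.*

For $k=1$ this is the finiteness statement of [DK]. In general it proves the Szegő assertion of [Ku, Conjecture 2.1] for odd orders, with a corrected exponent. The arXiv version of [Ku] has $2k$ in place of $k+1$, both there and in its Theorem 0.3 ($k=3$). The radial example in §6 shows that the correction is necessary.

I do not know whether Theorem 1 remains true when $\operatorname{Sz}$ is replaced by the essential support of the a.c. part.

**Sources of ideas.** Jensen's inequality along rays comes from [D1, DK], and the use of hyperbolic geometry for the tree recursion comes from [FHS]. Treating the quadratic term on the real axis and the cubic remainder off it follows Killip [Ki]. Section 3 is a square-summable analogue of Remling's theorem that right limits are reflectionless [R]. One-dimensional prototypes of Corollary 3 appear in [D2, LL, Ki].

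## 2. Standard facts

Write $z=x+iy$, $D_r=\{|z|<r\}$, $D_r^+=D_r\cap\mathbb C^+$, and $f^*(z)=\overline{f(\bar z)}$. In proving Theorems 1 and 2 we translate so that $E=0$.

**(F1) Subtrees.** Let $\mu_v$ be the spectral measure at $v$ of $H$ restricted to the subtree rooted at $v$. Let $m_v(z)=\int(s-z)^{-1}d\mu_v(s)$. Then
$$m_u=-\Big(z-V(u)+\sum_{\hat v=u}t(v)^2m_v\Big)^{-1},\qquad \mu_u'=|m_u(x+i0)|^2\sum_{\hat v=u}t(v)^2\mu_v'\quad\text{a.e.}$$
Since $\log|m_u(x+i0)|$ is locally integrable, $\operatorname{Sz}(\mu_v)\subset\operatorname{Sz}(\mu)$. For the same reason, deleting initial sites of a Jacobi matrix does not change its Szegő set.

**(F2) Decoupling** (cf. [SS]). Let $\Pi$ project onto a set of vertices over which $\sum(1+|V|)^{-1}<\infty$. Then $\Pi(H-i)^{-1}$ is trace class. Deleting all edges that meet this set therefore changes the resolvent by a trace class operator, and preserves the a.c. part up to unitary equivalence. Deleting edges with summable weights also preserves it.

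Consequently, if $J_\xi$ has a.c. spectrum, then $\sup|b_n|<\infty$ and $\inf a_n>0$. Otherwise it could be cut into finite blocks.

**(F3) Semicontinuity** [KS, §5]. If probability measures $\nu_N$ converge weakly to $\nu$, and $\varphi\ge0$ is continuous with compact support, then $\int\varphi\log\nu'\ge\limsup\int\varphi\log\nu_N'$.

**(F4) Leaving the real axis.** Let $\varphi\in C_c^\infty(-r,r)$ and $k\ge1$. If $f$ is analytic in $D_r^+$ and continuous up to $(-r,r)$, then
$$\Big|\int\varphi f\,dx\Big|\le C_{\varphi,k}\iint_{D_r^+}y^k|f|\,dx\,dy .$$
To see this, apply Stokes' formula to $f\tilde\varphi$, where $\tilde\varphi=\chi(y)\sum_{j\le k}\varphi^{(j)}(x)(iy)^j/j!$ and $\chi$ is a narrow cutoff equal to $1$ near $0$. One has $\bar\partial\tilde\varphi=O(y^k)$.

## 3. The local Szegő condition in one dimension

Let $J$ be bounded, with $\inf a_n>0$ and $\log\nu'\in L^1(-2R,2R)$, where $R\le1/2$. Constants in this section may depend on $J$ and $R$.

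Let $G=(J-z)^{-1}$, and for $n\ge1$ put
$$P_n=G_{n-1,n-1},\qquad Q_n=1-2a_nG_{n-1,n}.$$
For $F=P_n$ or $Q_n$, define
$$[F,\psi]=\lim_{\varepsilon\downarrow0}\int\psi(x)\big(F(x+i\varepsilon)+F(x-i\varepsilon)\big)dx .$$

**Lemma 5.** *For $\psi\in C^2(\mathbb R)$ supported in $[-R,R]$,*
$$\sum_n\big(|[P_n,\psi]|^2+|[Q_n,\psi]|^2\big)\le C\|\psi\|_{C^2}^2 .$$

*Proof.* Take real and imaginary parts, add a multiple of a fixed bump function, and rescale. It then suffices to bound the sum for $\psi\ge0$ supported in $[-2R,2R]$ with $\|\psi\|_{C^2}\le1$.

Put $g(s)=2\int\psi(x)\log|s-x|\,dx$. Then $\|g'\|_\infty+\|g''\|_\infty\le C$, and
$$[P_n,\psi]=g'(J)_{n-1,n-1},\qquad [Q_n,\psi]=2\textstyle\int\psi-2a_n\,g'(J)_{n-1,n}.$$
Let $J_N$ be the upper left $N\times N$ corner of $J$. The $N$th orthonormal polynomial is $p_N(x)=\det(x-J_N)/(a_1\cdots a_N)$. With $a_N$ fixed, regard
$$\Lambda=\int\psi\log p_N^2\,dx=\operatorname{tr}g(J_N)-2\Big(\int\psi\Big)\sum_{n=1}^N\log a_n$$
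as a function of $\mathbf c=(b_0,\dots,b_{N-1},a_1,\dots,a_{N-1})$.

At the actual coefficients, $\Lambda\le C$. Indeed, $\log p_N^2\le p_N^2\nu'-\log\nu'$ and $\int p_N^2\,d\nu=1$.

For **every** choice of real $b$'s and positive $a$'s, $\Lambda\ge-C$. Indeed, $1/|p_N(x)|=a_N|(J_N-x)^{-1}_{0,N-1}|$. This matrix entry is the Cauchy transform of a measure of total variation at most $1$. By the weak $L^1$ inequality, the integral of $\log^+$ of its modulus is bounded by an absolute constant.

We now take one step of gradient descent. The partial derivatives
$$\partial_{b_n}\Lambda=g'(J_N)_{nn},\qquad \partial_{a_n}\Lambda=2g'(J_N)_{n-1,n}-2a_n^{-1}\textstyle\int\psi$$
are uniformly bounded at the actual coefficients. For Hermitian matrices $X,Y$, expansion in their two eigenbases gives Klein's inequality
$$\operatorname{tr}\big(g(Y)-g(X)-g'(X)(Y-X)\big)\le\tfrac12\|g''\|_\infty\|Y-X\|_{HS}^2 .$$
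Also, $\log$ has bounded second derivative on $[\frac12\inf a_n,\infty)$. Hence, for a small $\eta>0$ independent of $N$,
$$-C\le\Lambda(\mathbf c-\eta\nabla\Lambda)\le\Lambda(\mathbf c)-\tfrac\eta2|\nabla\Lambda|^2\le C-\tfrac\eta2|\nabla\Lambda|^2 .$$
So $|\nabla\Lambda|^2\le C$. Let $N\to\infty$, using $J_N\to J$ strongly and Fatou's lemma. ∎

Let $J^{(n)}$ be the restriction of $J$ to the sites $\ge n$. Put
$$f_n^+=a_n^2\,(J^{(n)}-z)^{-1}_{nn},\qquad f_n^-=-a_n\frac{p_n}{p_{n-1}}=-\frac{\det(z-J_n)}{\det(z-J_{n-1})}.$$
These functions are $O(1/y)$ on $D_R^+$. The three-term recurrence and Schur complements give $P_n=1/(f_n^--f_n^+)$, $Q_n=1+2f_n^+P_n$, and
$$a_n^2+f_n^\pm(z-b_n+f_{n+1}^\pm)=0,\qquad f_n^\pm=\frac{Q_n\mp1}{2P_n}. \tag{2}$$
Note that $f_n^-$ depends only on coefficients of index at most $n-1$.

**Proposition 6.** *There are functions $\Phi_n$ satisfying (1) on some disc $D_{R_1}$ such that, for every closed disc $\mathcal D\subset D_{R_1}^+$,*
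$$\sum_{n\ge n_0}\sup_{\mathcal D}|\Phi_n^*-f_n^-|^2<\infty. \tag{3}$$

*Proof. Approximate continuation.* Put $w(z)=(R^2-z^2)^3$. For $F=P_n$ or $Q_n$, define
$$\tilde F(z)=\frac1{2\pi i\,w(z)}\oint_{|\zeta|=R}\frac{w(\zeta)\operatorname{sgn}(\operatorname{Im}\zeta)F(\zeta)}{\zeta-z}\,d\zeta .$$
On the circle, $|R^2-\zeta^2|=2R|\operatorname{Im}\zeta|$. So the functions $\tilde F$ are analytic and uniformly bounded on $D_{R/2}$. Since $F^*=F$, we have $\tilde F^*=-\tilde F$.

Apply Cauchy's formula on $D_R\cap\{\pm\operatorname{Im}\zeta>\varepsilon\}$ and let $\varepsilon\downarrow0$, using $\int_{-R}^R|F(s\pm i\varepsilon)|\,ds=O(\log(1/\varepsilon))$. For $z\in D_{R/2}^+$ this gives
$$2\pi i\,w(z)(F-\tilde F)(z)=[F,\psi_z],\qquad \psi_z(s)=\frac{w(s)1_{[-R,R]}(s)}{s-z}.$$
Since $\|\psi_z\|_{C^2}\le Cy^{-3}$, Lemma 5 yields
$$\|(P_n-\tilde P_n)(z)\|_{\ell^2}+\|(Q_n-\tilde Q_n)(z)\|_{\ell^2}\le Cy^{-3}. \tag{4}$$

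*Nondegeneracy.* Let $P$ be any locally uniform subsequential limit of $\tilde P_n$. It is purely imaginary on the real axis. As $J$ is bounded, $\operatorname{Im}P_n\ge cy$ on $D_{R/2}^+$. By (4), $\operatorname{Im}P\ge cy$ there too.

If $P(0)=0$, then $\operatorname{Re}P'(0)=\partial_y\operatorname{Im}P(0)\ge c$. This is impossible because $P'(0)$ is purely imaginary. Thus $\liminf\operatorname{Im}\tilde P_n(0)>0$.

*Construction.* For large $n$, set
$$\Phi_n=\frac{\tilde Q_n-1}{2\tilde P_n},\qquad\text{so that}\qquad\Phi_n^*=\frac{\tilde Q_n+1}{2\tilde P_n},\qquad \operatorname{Im}\Phi_n(0)=\frac1{2\operatorname{Im}\tilde P_n(0)} .$$
By equicontinuity there is a fixed disc $D_{3R_1}\subset D_{R/2}$ on which $|\tilde P_n|\ge c$, $|\Phi_n|\le B$ and $\operatorname{Im}\Phi_n\ge1/B$ for $n\ge n_0$. On its upper half, (2), (4) and $|P_n|\ge cy$ give
$$\|(\Phi_n-f_n^+)(z)\|_{\ell^2}+\|(\Phi_n^*-f_n^-)(z)\|_{\ell^2}\le Cy^{-4}.$$
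Cauchy's formula on a circle slightly larger than $\partial\mathcal D$ now gives (3).

By (2), both $(e_n(z))$ and $(e_n^*(z))$ have $\ell^2$ norm at most $Cy^{-5}$ on $D_{3R_1}^+$. Hence $\|(e_n(z))\|_{\ell^2}\le C|y|^{-5}$ on both half-discs. Cauchy's formula for $(4R_1^2-z^2)^5e_n(z)$ gives
$$\sup_{D_{R_1}}|e_n|^2\le C\oint_{|\zeta|=2R_1}|\operatorname{Im}\zeta|^{10}|e_n(\zeta)|^2\,|d\zeta| .$$
The right side is summable in $n$. ∎

## 4. A local sum inequality on the tree

Fix $N\ge1$ and any value $a_0>0$ for the root. Let $\mathbb E_n$ denote conditional expectation given $\xi_n$. Define
$$X_N=i,\qquad Y_n=\mathbb E_nX_{n+1},\qquad X_n=\frac{-a_n^2}{z-b_n+Y_n}\quad(n<N). \tag{5}$$
These are rational functions of $z$, with values in $\mathbb C^+$ when $y\ge0$.

Fix $B\ge\max(1,a_0,\sup a)$, a radius $r\in(0,1/2]$, and $0\le\varphi\in C_c^\infty(-r,r)$. Let $\|\cdot\|$ be the supremum norm on $D_{2r}$. Let $\mathcal A$ be the class of analytic functions $\Phi$ on $D_{2r}$ with $|\Phi|\le B$ and $\operatorname{Im}\Phi\ge1/B$.

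**Proposition 7.** *There are $\delta=\delta(B,r)>0$ and $C=C(B,r,\varphi)$ with the following property. Let $\mathcal G$ be a nonempty set of paths $(\xi_0,\dots,\xi_N)$ from the root. Suppose that each carries functions $\Phi_n,\Psi_n\in\mathcal A$, $0\le n\le N$, such that*

* *$\Psi_0$ is the same for all these paths, and $\Psi_{n+1}$ depends only on $\xi_n$;*
* *$\sum_{n<N}\|e_n\|^2\le\delta^2$ and $\sum_{n\le N}\|\Phi_n-\Psi_n\|^3\le\delta^3$, with $e_n$ as in Theorem 2.*

*Then $\int\varphi\log\operatorname{Im}X_0\,dx\ge-C/\mathbb P(\mathcal G)$.*

*Proof.* Constants do not depend on $N$, on $\mathcal G$, or on $\delta$ once it is small. Call a vertex *good* if it lies on a path of $\mathcal G$. Let $\sigma$ be the smaller of $N$ and the first time at which $\xi_n$ is not good. This is a stopping time.

Up to time $\sigma-1$, every path agrees with a path of $\mathcal G$. So for $n<\sigma$, both $\Psi_n$ and $\Psi_{n+1}$ are defined and determined by $\xi_n$. At good vertices of level less than $N$, the bound $|e_n(0)|\le\delta$ gives $|b_n|\le C$ and $a_n^2\ge B^{-2}-\delta$.

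### Step 1. Coordinates

For $n<\sigma$ put
$$d_n=a_n^2+\Psi_n(z-b_n+\Psi_{n+1}),\qquad W_n=\Psi_{n+1}-\Psi_{n+1}^*,\qquad \epsilon_n=\frac{d_n}{\Psi_nW_n},$$
$$\alpha_n=\frac{\epsilon_n}{1-\epsilon_n},\qquad s_n=\frac{\Psi_n(1-\epsilon_n)}{\Psi_n^*(1-\epsilon_n^*)} .$$
Note that $\operatorname{Im}W_n\ge2/B$, and that $|s_n|=1$ on the real axis. Comparing $d_n$ with $e_n$ gives, on every path,
$$\sum_{n<\sigma}\big(\|d_n\|^3+\|\epsilon_n\|^3+\|\alpha_n\|^3\big)\le C\delta^3. \tag{6}$$

For $z\in D_r$ with $y\ge0$, put
$$U_n=\frac{X_n-\Psi_n}{X_n-\Psi_n^*}\quad(n\le\sigma),\qquad A_n=\frac{Y_n-\Psi_{n+1}}{Y_n-\Psi_{n+1}^*},\quad \beta_n=\frac{X_{n+1}-Y_n}{Y_n-\Psi_{n+1}^*}\quad(n<\sigma).$$
The denominators have imaginary part at least $1/B$. Hence $|U_n|,|A_n|\le C$, and $|\alpha_n^*A_n|\le1/2$ for small $\delta$. We have
$$U_n=s_n\frac{A_n+\alpha_n}{1+\alpha_n^*A_n},\qquad 1-A_n=(1+\beta_n)(1-U_{n+1}),\qquad \mathbb E_n\beta_n=0. \tag{7}$$
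For the first identity, use (5) to write
$$U_n=\frac{d_n+\Psi_n(Y_n-\Psi_{n+1})}{d_n^*+\Psi_n^*(Y_n-\Psi_{n+1}^*)} .$$
Then substitute $Y_n-\Psi_{n+1}=W_nA_n/(1-A_n)$, $Y_n-\Psi_{n+1}^*=W_n/(1-A_n)$ and $W_n^*=-W_n$. The other two identities follow from the definitions.

We claim that
$$|s_n(z)\cdots s_{k-1}(z)|\le Ce^{-cy(k-n)}\qquad(z\in D_r^+,\ n\le k\le\sigma). \tag{8}$$
Put $h_n=\operatorname{Im}\Psi_n$. Taking the imaginary part of $d_n/\Psi_n$ gives
$$\kappa_n:=\frac{a_n^2h_n}{|\Psi_n|^2h_{n+1}}=1+\frac{y}{h_{n+1}}-\frac{\operatorname{Im}(d_n/\Psi_n)}{h_{n+1}} .$$
By Cauchy's estimates, the last term has gradient $O(\delta)$ on $D_r$. Thus $\kappa_n(z)-\kappa_n(\bar z)\ge2y/B-C\delta y\ge y/B$. Since $0<\kappa_n\le C$, we get $\kappa_n(\bar z)/\kappa_n(z)\le1-cy$. With $q_n=h_n(z)/h_n(\bar z)$,
$$|s_n(z)|^2=\frac{|1-\epsilon_n(z)|^2}{|1-\epsilon_n(\bar z)|^2}\cdot\frac{\kappa_n(\bar z)}{\kappa_n(z)}\cdot\frac{q_n}{q_{n+1}}\le(1+C\delta y)(1-cy)\frac{q_n}{q_{n+1}} .$$
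The last factor telescopes, which proves (8) for small $\delta$.

### Step 2. Jensen's inequality

Using principal logarithms, define
$$\mathcal F=\sum_{n<\sigma}\Big(\log(1-\alpha_n\alpha_n^*)-2\log(1+\alpha_n^*A_n)+2\log(1+\beta_n)\Big).$$
Here $1+\beta_n=(X_{n+1}-\Psi_{n+1}^*)/(Y_n-\Psi_{n+1}^*)$ is a ratio of two points of $\mathbb C^+$. So $\mathcal F$ is analytic in $D_r^+$ and continuous up to $(-r,r)$.

On the real axis, $1-|U_n|^2=4h_n\operatorname{Im}X_n/|X_n-\overline{\Psi_n}|^2$, and similarly for $A_n$. Together with (7), this gives
$$1-|A_n|^2=\mathbb E_n\big[|1+\beta_n|^2(1-|U_{n+1}|^2)\big],\qquad 1-|U_n|^2=\frac{(1-|\alpha_n|^2)(1-|A_n|^2)}{|1+\bar\alpha_nA_n|^2}.$$
Iterating, we obtain $1-|U_0|^2=\mathbb E[e^{\operatorname{Re}\mathcal F}(1-|U_\sigma|^2)]$.

On $\mathcal G$ we have $\sigma=N$ and $X_N=i$, so $1-|U_\sigma|^2\ge c$. Also $\operatorname{Im}X_0\ge c(1-|U_0|^2)$. Discard the complement of $\mathcal G$ and apply Jensen's inequality:
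$$\log\operatorname{Im}X_0\ge\log(c\,\mathbb P(\mathcal G))+\mathbb E[\operatorname{Re}\mathcal F\mid\mathcal G].$$
It therefore suffices to prove
$$\mathbb E\Big|\int\varphi\operatorname{Re}\mathcal F\,dx\Big|\le C. \tag{9}$$

### Step 3. The quadratic part, on the real axis

Put $S_n=s_0\cdots s_{n-1}$. We first show that on every path
$$\int\varphi\,\Big|\sum_{j=n}^{\sigma-1}S_{j+1}\alpha_j\Big|^2dx\le C\qquad(n\le\sigma). \tag{10}$$
Take the functions $\Phi_j$ of a path of $\mathcal G$ through $\xi_{\sigma-1}$. Put $\eta_j=(\Phi_j-\Psi_j)/(\Phi_j-\Psi_j^*)$ for $j\le\sigma$, so that $\sum\|\eta_j\|^3\le C\delta^3$.

For $j<\sigma$ we have $|z-b_j+\Phi_{j+1}|=|a_j^2-e_j|/|\Phi_j|\ge c$ on $D_{2r}$. Hence $\Phi_j=-a_j^2/(z-b_j+\Phi_{j+1})+O(\|e_j\|)$. The first identity in (7) is algebraic, so it applies with $\Phi_{j+1}$ in place of $Y_j$. This gives
$$\eta_j=s_j(\eta_{j+1}+\alpha_j)+\tau_j,\qquad \|\tau_j\|\le C\big(\|e_j\|+\|\alpha_j\|\|\eta_{j+1}\|\big),$$
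with $\tau_j$ analytic. In particular $\sum\|\tau_j\|^2\le C$. Multiply by $S_j$ and sum:
$$\sum_{j=n}^{\sigma-1}S_{j+1}\alpha_j=S_n\eta_n-S_\sigma\eta_\sigma-\sum_{j=n}^{\sigma-1}S_j\tau_j .$$
The first two terms are bounded on the real axis. There, for $l\le j$, we have $S_j\tau_j\overline{S_l\tau_l}=s_l\cdots s_{j-1}\tau_j\tau_l^*$. By (F4) with $k=1$ and by (8), its integral against $\varphi$ has modulus at most $C(1+j-l)^{-2}\|\tau_j\|\|\tau_l\|$. Summing over $j,l$ proves (10).

Now linearize (7). Set $L_\sigma=0$, and for $n<\sigma$ define by backward induction
$$M_n=\mathbb E_nL_{n+1},\qquad L_n=s_n(\alpha_n+M_n),\qquad \Delta_n=L_{n+1}-M_n .$$
Then, on $\{n<\sigma\}$,
$$S_nL_n=\mathbb E_n\sum_{j=n}^{\sigma-1}S_{j+1}\alpha_j,\qquad S_{n+1}\Delta_n=(\mathbb E_{n+1}-\mathbb E_n)\sum_{j<\sigma}S_{j+1}\alpha_j. \tag{11}$$
By (10) and the orthogonality of martingale differences,
$$\int\varphi\,(|L_n|^2+|M_n|^2)\le C\ \text{ on every path},\qquad \mathbb E\sum_{n<\sigma}\int\varphi|\Delta_n|^2\le C. \tag{12}$$

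Define
$$\mathcal Q=\sum_{n<\sigma}\big(-\alpha_n\alpha_n^*-2\alpha_n^*M_n+2\Delta_n-\Delta_n^2\big).$$
On the real axis,
$$|\alpha_n|^2+2\operatorname{Re}(\bar\alpha_nM_n)=|L_n|^2-|M_n|^2=|L_n|^2-|L_{n+1}|^2+|\Delta_n|^2+2\operatorname{Re}(\overline{M_n}\Delta_n).$$
Therefore
$$\operatorname{Re}\mathcal Q=-|L_0|^2-2\sum_{n<\sigma}(\operatorname{Re}\Delta_n)^2+2\operatorname{Re}\sum_{n<\sigma}(1-\overline{M_n})\Delta_n .$$
The variables $1_{n<\sigma}\int\varphi(1-\overline{M_n})\Delta_n$ are martingale differences. By Cauchy–Schwarz and (12), their squared moduli are at most $C\int\varphi|\Delta_n|^2$. So (12) yields
$$\mathbb E\Big|\int\varphi\operatorname{Re}\mathcal Q\,dx\Big|\le C. \tag{13}$$

### Step 4. The remainder, off the real axis

Fix $z\in D_r^+$. Write $u\lesssim u'$ if $u\le Cy^{-m}u'$ for some absolute exponent $m$. Extend all sequences by zero beyond their range of definition, and put
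$$\|Z\|_q=\Big(\mathbb E\sum_n|Z_n|^q\Big)^{1/q}.$$
Shifts and conditional expectations do not increase these norms. We shall prove
$$\mathbb E|\mathcal F(z)-\mathcal Q(z)|\lesssim1. \tag{14}$$
Then (F4) with large $k$ gives $\mathbb E|\int\varphi(\mathcal F-\mathcal Q)|\le C$. Together with (13), this proves (9).

*A cubic bound.* Let $\operatorname{dist}$ be the hyperbolic distance on $\mathbb C^+$, with length element $|dw|/\operatorname{Im}w$. Put $\Theta=e^{\operatorname{dist}}-1$. The sharp Harnack inequality for Poisson kernels says that
$$1+\Theta(w,w')=\sup_{s\in\mathbb R}\frac{|w-s|^2/\operatorname{Im}w}{|w'-s|^2/\operatorname{Im}w'} .$$
Each function $w\mapsto|w-s|^2/\operatorname{Im}w$ is convex. Hence $\Theta(\cdot,w')$ is convex in the Euclidean sense.

Let $\mathcal K=\{|w|\le C/y,\ \operatorname{Im}w\ge y/2\}$. For $w,w'\in\mathcal K$,
$$cy|w-w'|\le\operatorname{dist}(w,w')\le2|w-w'|/y,\qquad e^{\operatorname{dist}(w,w')}\le Cy^{-4}.$$
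So on $\mathcal K$ the function $\Theta$ is bounded and Lipschitz with constants $\lesssim1$, and $|w-w'|\lesssim\Theta(w,w')$.

The geodesic joining $w$ to $w'$ stays in the half-disc of radius $C/y$. Translating it by $iy/2$ multiplies its length by at most $1-cy^2$. By convexity of the exponential,
$$\Theta(w+iy/2,\,w'+iy/2)\le(1-cy^2)\,\Theta(w,w')\qquad(w,w'\in\mathcal K).$$

For $n\le\sigma$ put $Z_n=\Theta(X_n+iy/2,\Psi_n+iy/2)$. Both arguments lie in $\mathcal K$, since $|X_n|\le B^2/y$ whatever the potential is.

For $n<\sigma$ put $\hat\Psi_n=-a_n^2/(z-b_n+\Psi_{n+1})\in\mathbb C^+$, so that $|\hat\Psi_n-\Psi_n|\le B|d_n|$. Automorphisms of $\mathbb C^+$ preserve $\Theta$, and upward translations do not increase it. Hence
$$\begin{aligned}\Theta(X_n+\tfrac{iy}2,\hat\Psi_n+\tfrac{iy}2)&\le\Theta(X_n,\hat\Psi_n)=\Theta(Y_n+iy,\Psi_{n+1}+iy)\\&\le(1-cy^2)\,\Theta(Y_n+\tfrac{iy}2,\Psi_{n+1}+\tfrac{iy}2)\\&\le(1-cy^2)\,\mathbb E_nZ_{n+1}.\end{aligned}$$
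The last step uses convexity and the fact that $\Psi_{n+1}$ is determined by $\xi_n$. Thus, for all $n$,
$$Z_n\le(1-cy^2)\,\mathbb E_nZ_{n+1}+Cy^{-m}\big(|d_n|+1_{n=\sigma}\big).$$
Taking norms and using (6), we get $\|Z\|_3\lesssim1$. Consequently
$$\|U\|_3+\|A\|_3+\|\beta\|_3+\|\alpha\|_3+\|\alpha^*\|_3\lesssim1. \tag{15}$$

*Linearization.* Write $Z_n\approx Z_n'$ when $\|Z-Z'\|_{3/2}\lesssim1$. By Hölder's inequality, a product of two of the sequences in (15) is $\approx0$. So (7) gives, for $n<\sigma$,
$$\beta_n\approx U_{n+1}-A_n,\qquad A_n\approx\mathbb E_nU_{n+1},\qquad U_n\approx s_n(\alpha_n+\mathbb E_nU_{n+1}).$$
Hence $U_n-L_n=s_n\mathbb E_n(U_{n+1}-L_{n+1})+\lambda_n$ for $n<\sigma$, with $\lambda\approx0$. Adding the single bounded term $\lambda_\sigma=U_\sigma$ preserves $\lambda\approx0$. Iterating and using (8),
$$|U_n-L_n|\le C\sum_{j\ge0}e^{-cyj}\,\mathbb E_n|\lambda_{n+j}| .$$
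Therefore $U\approx L$, and so $A\approx M$ and $\beta\approx\Delta$.

We also have the pointwise bounds $|\beta_n|\le C/y$ and, by (8) and (11), $|\Delta_n|\le C/y$. It follows that $\|\beta-\Delta\|_2+\|\Delta\|_3\lesssim1$.

*Conclusion.* The numerator and denominator of $1+\beta_n$ have moduli in $[1/B,C/y]$, so $|\log(1+\beta_n)|\lesssim1$. Treating $|\beta_n|\le1/2$ and $|\beta_n|>1/2$ separately, we get
$$|\log(1+\beta_n)-\beta_n+\beta_n^2/2|\lesssim|\beta_n|^3.$$
Expanding the other two logarithms as well,
$$\mathcal F-\mathcal Q=2\sum_{n<\sigma}(\beta_n-\Delta_n)-\sum_{n<\sigma}\Big(2\alpha_n^*(A_n-M_n)+(\beta_n-\Delta_n)(\beta_n+\Delta_n)\Big)+\mathcal R,$$
where $|\mathcal R|\lesssim\sum_{n<\sigma}(\|\alpha_n\|^3+|A_n|^3+|\beta_n|^3)$.

The first sum consists of martingale differences, so its $L^2(\mathbb P)$ norm is $\|\beta-\Delta\|_2\lesssim1$. The second sum has $L^1(\mathbb P)$ norm $\lesssim1$, by Hölder's inequality with exponents $3$ and $3/2$. Finally $\mathbb E|\mathcal R|\lesssim1$ by (6) and (15). This proves (14), and with it the proposition. ∎

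**Corollary 8.** *Suppose the hypotheses of Proposition 7 hold for every $N$, with fixed $B,r$ and with $\mathbb P(\mathcal G)$ bounded below. Then $0\in\operatorname{Sz}(\mu)$.*

*Proof.* Let $H_N$ be the restriction of $H$ to the levels less than $N$, and let $\Pi_N$ project onto level $N-1$. Since $\rho\,a^2=t^2$, Schur complements identify (5) as
$$a_0^{-2}X_0=\langle\delta_o,(H_N-i\Pi_N-z)^{-1}\delta_o\rangle .$$
These resolvents have norm at most $1/y$. On each finitely supported function, the truncated operators eventually agree with $H$. Hence $a_0^{-2}X_0\to m_o$ on $\mathbb C^+$.

So the probability measures $\pi^{-1}a_0^{-2}\operatorname{Im}X_0\,dx$ converge weakly to $\mu$. Apply Proposition 7 and (F3), with $\varphi=1$ near $0$. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 3

**Proof of Theorem 2.** Necessity is Proposition 6. For sufficiency, view the half-line as a tree with one ray. Choose $r\le1/2$ with $D_{2r}\subset D$, and increase $B$ if necessary. Delete so many initial sites that $\sum\|e_n\|^2\le\delta^2$. Apply Corollary 8 with $\Psi_n=\Phi_n$, and then (F1). ∎

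**Proof of Theorem 1.** By (F2), Proposition 6 applies to every ray with $0\in\operatorname{Sz}(\mu_\xi)$. Choose functions $\Phi_n^\xi$ for each such ray. By countable subadditivity, the same $B,R_1,n_0$ work on a set of positive outer probability. We may assume $B\ge\max(1,\sup a)$, $R_1\le1$ and $n_0\ge1$.

Put $r=R_1/100$ and
$$\gamma_n(\xi)=\sup_{|z-2ir|\le r}|(\Phi_n^\xi)^*-f_n^-| .$$
By (3), $\sum\gamma_n(\xi)^2<\infty$.

If two of these rays satisfy $\xi_{n-1}=\xi'_{n-1}$, then they have the same $f_n^-$. Hence $|\Phi_n^\xi-\Phi_n^{\xi'}|\le\gamma_n(\xi)+\gamma_n(\xi')$ on the disc $|z+2ir|\le r$. Apply Hadamard's three circles theorem with centre $-2ir$ and radii $r,4r,64r$. This gives
$$\sup_{D_{2r}}|\Phi_n^\xi-\Phi_n^{\xi'}|^3\le2B\big(\gamma_n(\xi)+\gamma_n(\xi')\big)^2. \tag{16}$$

Let $\delta=\delta(B,r)$. By countable subadditivity again, there are a vertex $v$ of level $n_1\ge n_0$ and a set $\mathcal S$ of these rays through $v$, of positive outer probability, on which
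$$\sum_{n\ge n_1}\|e_n\|^2\le\delta^2,\qquad 8B\sum_{n\ge n_1}\gamma_n^2\le\delta^3 .$$

Given $N$, select one ray of $\mathcal S$ through each vertex of level $n_1+N$ that $\mathcal S$ meets. Let $\mathcal G$ consist of their segments of length $N$ starting at $v$. In the subtree rooted at $v$, the probability of $\mathcal G$ is at least the outer probability of $\mathcal S$.

For a selected ray $\xi$ and $n_1\le n\le n_1+N$, let $\xi'$ minimize $\gamma_n$ among the selected rays through $\xi_{n-1}$. Break ties by a fixed ordering. Put $\Psi_n=\Phi_n^{\xi'}$. Then $\Psi_n$ depends only on $\xi_{n-1}$, and (16) gives
$$\|\Phi_n^\xi-\Psi_n\|^3\le8B\,\gamma_n(\xi)^2.$$
So Corollary 8 applies to the subtree rooted at $v$, with $a_0=a(v)$. Thus $0\in\operatorname{Sz}(\mu_v)\subset\operatorname{Sz}(\mu)$.

For the multiplicity, choose an open interval $I\ni E$ such that the rays with $I\subset\operatorname{Sz}(\mu_\xi)$ have positive outer probability. If $\mathbb P$ has no atoms, then $\max_{|v|=n}\mathbb P(\xi_n=v)\to0$ by König's lemma. So for every $k$, some level has $k$ vertices that each carry a part of this set of positive outer probability.

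By (F1) and the first assertion, $I\subset\operatorname{Sz}(\mu_v)$ for each of these vertices. Detaching their subtrees is a finite-rank perturbation. By the Kato–Rosenblum theorem, the a.c. multiplicity of $H$ is at least $k$ almost everywhere on $I$. ∎

**Proof of Corollary 3.** In both trees, $a_n=\sqrt K$ for $n\ge2$. Condition (1) is unchanged by $\ell^2$ perturbations of the diagonal. So by Theorems 1 and 2, it suffices to verify (1) for the diagonal $c$.

(a), (b). In (b) take $q=1$. Let $g_j(w)=-K/(z-c_j+w)$. For large $n$, the vector $(c_n,\dots,c_{n+q-1})$ lies in a compact cube on which $g_n\circ\dots\circ g_{n+q-1}$ is elliptic at $z=E$. Indeed, up to sign, its normalized trace tends to $2\cos q\theta$ in (a) and equals $(E-c_n)/\sqrt K$ in (b).

The fixed point in $\mathbb C^+$ is simple, so it is analytic in these parameters and in $z$ near $E$. Call it $\Phi_n(z)$. If $c_{n+q}=c_n$, then $\Phi_n=g_n(\Phi_{n+1})$, that is, $e_n=0$. Hence in general $\sup_D|e_n|\le C|c_{n+q}-c_n|$.

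(c). Rescale so that $a_n=1$. Let $\zeta(z)$ be the analytic solution of $\zeta^2+z\zeta+1=0$ near $E$ with $\zeta(E)=-e^{-i\theta}$. As $c$ is real, $\hat c(t)=\sum c_ne^{int}$ is also square integrable near $-2\theta$. Choose a smooth periodic cutoff $\chi$, equal to $1$ near $-2\theta$, such that $\chi\hat c$ is the Fourier series of some $c'\in\ell^2$. Define $u_n(z)$ by
$$\hat u=\frac{1-\chi}{e^{-it}-\zeta^{-2}}\,\hat c .$$
For $z$ in a small disc $D$ about $E$, the multiplier is uniformly smooth. Hence $(\sup_D|u_n|)\in\ell^4$. Moreover $u_{n+1}-\zeta^{-2}u_n=c_n-c_n'$. For $\Phi_n=\zeta+u_n$ we get
$$e_n=-\zeta c_n'+u_n(u_{n+1}-c_n),$$
and (1) follows. ∎

**Positive probability cannot be replaced by full Hausdorff dimension.** Let $T'\subset T_2$ be the subtree of paths that turn left at steps $2,4,8,\dots$. Under binary expansion, its rays form a set of dimension one. Put $V=0$ on $T'$ and $V(v)=4^{|v|}$ elsewhere. Every ray of $T'$ then carries the free Jacobi matrix.

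By (F2), the a.c. part of $H$ is that of the adjacency operator of $T'$. Since $T'$ is spherically homogeneous, this operator is a direct sum of tails of one Jacobi matrix. That matrix has $b_n=0$, with $a_n=1$ for $n=2,4,8,\dots$ and $a_n=\sqrt2$ otherwise.

By [R, Theorem 1.1], a half-line Jacobi matrix whose coefficients take finitely many values has no a.c. spectrum unless they are eventually periodic. Hence $\sigma_{ac}(H)=\emptyset$.

## 6. Proof of Theorem 4

Divide $H$ by $\sqrt K$, so that $a_n=1$. Off $[-2,2]$, let $\zeta(z)$ be the root of $\zeta^2+z\zeta+1=0$ with $|\zeta|<1$.

Choose $A$ so that the event $\mathcal G$ that the series in the hypothesis is at most $A$ has positive probability. Set $V$ to zero on the levels $\ge N$. Let $\sigma$ be the smaller of $N$ and the first $n$ with
$$\sum_{j\le n}|b_j|^{k+1}+\sum_{1\le j\le n}|b_j-b_{j-1}|^2>A .$$
Then $\sigma=N$ on $\mathcal G$. As $V$ is bounded, $\sum_{n<\sigma}(|b_n|^{k+1}+|b_{n+1}-b_n|^2)\le C$ on every path. Constants below do not depend on $N$.

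In this section $X_n=m_{\xi_n}$, so $X_N=\zeta$. On $(-2,2)$, (F1) gives $\operatorname{Im}X_0=\operatorname{Im}\zeta\cdot\mathbb E\prod_{n<N}|X_n|^2$. By Jensen's inequality,
$$\log\frac{\operatorname{Im}X_0}{\operatorname{Im}\zeta}\ge\log\mathbb P(\mathcal G)+2\,\mathbb E\Big[\sum_{n<\sigma}\log|X_n|\ \Big|\ \mathcal G\Big]. \tag{17}$$

Let $h(z)=(z^2-4)^{k-1/2}$ be the branch asymptotic to $z^{2k-1}$. Since $k$ is odd, $h(x+i0)=i(4-x^2)^{k-1/2}$ on $(-2,2)$.

Put $l_n=\log X_n-\log\zeta$ on $\mathbb C^+$. As $X_n$ is rational in $\zeta$, the function $l_n$ has only finitely many boundary singularities, all logarithmic. For $x>2$ we have $h>0$ and $\operatorname{Im}l_n\le0$. For $x<-2$ we have $h<0$ and $\operatorname{Im}l_n\ge0$. So Cauchy's theorem gives
$$\int_{-2}^2(4-x^2)^{k-1/2}\log|X_n|\,dx\ge-\operatorname{Im}\int_\Gamma h\,l_n\,dz, \tag{18}$$
where $\Gamma$ is the counterclockwise upper half of a fixed large circle $|z|=R$.

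Put $\zeta_n=\zeta(z-b_n)$, and split $l_n=\log(\zeta_n/\zeta)+\log(X_n/\zeta_n)$.

*The first part.* Since $(\log\zeta)'=-(z^2-4)^{-1/2}$, the product $h\cdot(\log\zeta)^{(j)}$ is a polynomial for $1\le j\le k$. Symmetry and Taylor expansion in $b_n$ give
$$2i\operatorname{Im}\int_\Gamma h\log\frac{\zeta_n}\zeta\,dz=\oint_{|z|=R}h\log\frac{\zeta_n}\zeta\,dz=O(|b_n|^{k+1}).$$
The sum of these terms over $n<\sigma$ is bounded.

*The second part.* For large $R$, both $zX_n$ and $z\zeta_n$ are uniformly close to $-1$ on $\Gamma$. Put $u_n=X_n-\zeta_n$. The recursion gives
$$u_n=X_n\zeta_n\,\mathbb E_n(u_{n+1}+\zeta_{n+1}-\zeta_n),\qquad |X_n\zeta_n|\le\tfrac12. \tag{19}$$
Since $u_\sigma$ is bounded, taking $\|\cdot\|_2$ norms as in Step 4 gives $\mathbb E\sum_{n\le\sigma}|u_n|^2\le C$. Put
$$\Xi_n=\frac{\zeta_nu_n}{1-\zeta_n^2}-\tfrac12\log(1-\zeta_n^2),\qquad \omega_n=\mathbb E_n\big(|u_{n+1}|^2+|b_{n+1}-b_n|^2\big).$$
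Then $|u_n|^2\le C\omega_n$ and $\mathbb E\sum_{n<\sigma}\omega_n\le C$. Taylor's formula and (19) give
$$\begin{aligned}\mathbb E_n\Xi_{n+1}-\Xi_n&=\frac{\zeta_n}{1-\zeta_n^2}\big(\mathbb E_n(u_{n+1}+\zeta_{n+1}-\zeta_n)-u_n\big)+O(\omega_n)\\&=\frac{u_n}{\zeta_n}+O(\omega_n)=\log\frac{X_n}{\zeta_n}+O(\omega_n).\end{aligned}$$
Summed over $n<\sigma$, the left side equals $\Xi_\sigma-\Xi_0$, which is bounded, minus a sum of martingale differences with conditional variances $O(\omega_n)$. Therefore
$$\mathbb E\Big|\sum_{n<\sigma}\log(X_n/\zeta_n)\Big|\le C\quad\text{uniformly on }\Gamma.$$

By (17) and (18), $\int_{-2}^2(4-x^2)^{k-1/2}\log\operatorname{Im}X_0\,dx$ is bounded below uniformly in $N$. The truncated spectral measures converge weakly to $\mu$, so (F3) proves the asserted bound.

*Sharpness.* For radial potentials, $\mu=\mu_\xi$. Kreimer, Last and Simon [KLS] proved that for $a_n=1$ and $b_n=-(n+1)^{-\beta}$, with $0<\beta<2/3$,
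$$\log\mu'(x)\sim-c_\beta(2-x)^{1/2-1/\beta}\qquad(x\uparrow2),\quad c_\beta>0 .$$
Take $\beta=1/(k+1)$. Then $b\in\ell^s$ for every $s>k+1$, and its increments are square summable. The integrand in Theorem 4 is comparable to $-(2-x)^{-1}$ near $2$, so the integral diverges. ∎
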